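# A short proof that holomorphic families of reductive group actions on the plane are algebraically linearizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuroda, Kutzschebauch and Pełka proved that a family of polynomial actions of a reductive group on $\mathbb C^2$, holomorphically parametrized by an open Riemann surface, can be linearized by holomorphic automorphisms, and by polynomial ones if the group is not cyclic. We give a short proof that uses no Oka theory and no approximation. It produces polynomial automorphisms for every group, and so also settles the cyclic case, which they left open.

## 1. Introduction

Let $X$ be a connected open Riemann surface, $\mathcal O$ its ring of holomorphic functions, and $\mathcal M$ its field of meromorphic functions. Let $G$ be a complex reductive group, possibly disconnected. A *holomorphic family of algebraic $G$-actions on $\mathbb C^2$* assigns to each $p\in X$ an action $\nu(\cdot,p)$ of $G$ by polynomial automorphisms, so that $(\gamma,p,z)\mapsto\nu(\gamma,p)(z)$ is holomorphic on $G\times X\times\mathbb C^2$. The actions need not be faithful.

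For $f\in\mathcal O[x,y]$, write $f_p\in\mathbb C[x,y]$ for the result of evaluating the coefficients at $p$.

**Theorem.** *For every such family there are $f,g\in\mathcal O[x,y]$ and a representation $\rho\colon G\to \mathrm{GL}_2(\mathbb C)$ such that, for every $p\in X$, the map $\psi(p)=(f_p,g_p)$ is a polynomial automorphism of $\mathbb C^2$ and*
$$\psi(p)\circ\nu(\gamma,p)\circ\psi(p)^{-1}=\rho(\gamma)\qquad(\gamma\in G).$$

### Previous results

A single action on the plane is linearizable by Kambayashi [Ka]. Building on Sathaye [Sa], Kraft and Russell [KR] linearized algebraic families over factorial affine curves. Kuroda [Ku] treated diagonalizable groups over principal ideal domains. These proofs linearize over the fraction field and then remove finitely many poles. Over $X$ there may be infinitely many poles, of unbounded orders.

The best result for holomorphic families is due to Kuroda, Kutzschebauch and Pełka [KKP, Theorem 1.2]. They obtain $\psi$ with values in the holomorphic automorphisms for every $G$, and in the polynomial automorphisms for non-cyclic $G$. Theirs is the only proof I know of. It has four main stages:

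1. removal of one pole, using the theorems of Sathaye and Abhyankar–Moh–Suzuki;
2. an equivariant Friedland–Milnor classification of plane automorphisms;
3. an Oka principle, with approximation and jet interpolation, for groups of equivariant automorphisms;
4. for cyclic $G$, passage to a limit, in which polynomiality may be lost.

### What is new

The Theorem contains both parts of [KKP, Theorem 1.2] and answers the question in [KKP, Remarks 1.3 and 6.2]. Its proof needs neither the two theorems in stage 1 nor stages 2–4.

The idea is that an ultrafilter on $X$ turns infinitely many poles into a single valuation, which need not be discrete. We linearize over its valuation ring by minimizing a degree instead of a pole order (Proposition 4). A gluing lemma (Lemma 5) then finishes the proof.

The preparatory lemmas are essentially known, and we prove them all. Lemma 1 follows [Ka] and [KR]. Lemmas 2 and 3 adapt [Ku, §§3–4], and Lemma 3 goes back to [Sa]. Kraft and Russell already observed that non-commutative groups are the easy case. The use of a parameter in Lemma 5 is modelled on Quillen patching [Qu].

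### Classical results used

Besides textbook facts on reductive groups and valuation rings, we use the following. Here $k$ is a field of characteristic zero. A *frame* of $k[x,y]$ is a pair $(f,g)$ with $k[f,g]=k[x,y]$, and a *coordinate* is a member of a frame. We write $J(f,g)$ for the Jacobian determinant. For a frame it lies in $k^*$.

* **(T1)** If the members of a frame do not both have degree 1, then the leading form of one is a constant multiple of a power of the leading form of the other (Jung–van der Kulk; see [Co, Ch. 6, Theorem 8.5]).
* **(T2)** A group of $k$-automorphisms of $k[x,y]$ of bounded degree is conjugate to a group of affine automorphisms or to a group of triangular ones (Jung–van der Kulk and Serre; see [Wr, Proposition 1.11] or [Ku, §2]).
* **(T3)** The kernel of a nonzero locally nilpotent $k$-derivation of $k[x,y]$ is $k[F]$ for some coordinate $F$ (Rentschler [Re]).
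* **(T4)** Every divisor on $X$ is the divisor of a meromorphic function (Weierstrass). Principal parts prescribed on a closed discrete subset of $X$ are those of a meromorphic function with no other poles (Mittag-Leffler). See [Fo, §26].

## 2. Linearization over a field

We first make the action algebraic. Fix $p\in X$. By Baire's theorem and the identity theorem on each component of $G$, the maps $\nu(\gamma,p)$ have bounded degree. So the translates of $x$ and $y$ span a finite-dimensional holomorphic representation of $G$, which is algebraic because $G$ is reductive. Thus the two components of $\nu(\cdot,p)$ lie in $\mathbb C[G][x,y]$.

This space has countable dimension, so one finite-dimensional subspace $E$ contains these components for uncountably many $p$. By the identity theorem it contains them for all $p$. Hence the components of $\nu$ lie in $R\otimes_{\mathbb C}E$ for some finitely generated $\mathbb C$-algebra $R\subset\mathcal O$. Let $K\subset \mathcal M$ be the fraction field of $R$.

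For every $R$-algebra $S$, the formula $\gamma h=h\circ\nu(\gamma^{-1})$ now defines an action of $G$ on $S[x,y]$ by $S$-algebra automorphisms. As a complex representation, $S[x,y]$ is rational, and hence completely reducible.

**Lemma 1.** *There is a frame $(f,g)$ of $K[x,y]$ such that $\mathbb Cf+\mathbb Cg$ is $G$-stable.*

*Proof.* A $G$-stable $K$-subspace $U$ of $K[x,y]$ decomposes as $\bigoplus_i\operatorname{Hom}_G(W_i,U)\otimes_{\mathbb C}W_i$. Here the $W_i$ are the irreducible complex representations, and the multiplicity spaces are $K$-vector spaces. So $U$ has a $K$-basis whose $\mathbb C$-span is stable, and every stable $K$-subspace of $U$ has a stable complement.

By (T2), $G$ is affine or triangular in some frame $(u,v)$. In the affine case, let $f,g$ be such a basis of a stable complement of $K$ in $K+Ku+Kv$. In the triangular case, let $Kg$ be a stable complement of $K$ in $K+Kv$, and let $Kf$ be a stable complement of $K[v]$ in $K[v]+Ku$. ∎

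## 3. Two lemmas on frames

A nonzero polynomial $h$ is an *eigenvector* of *weight* $\chi\colon G\to\mathbb C^*$ if $\gamma h=\chi(\gamma)h$ for all $\gamma$. An *eigenframe* is a frame consisting of eigenvectors. A *shear* replaces an eigenframe $(f,g)$ over a field $k$ by
$$(f+cg^n,\ g),\qquad\text{where } c\in k,\ n\ge0,\ \text{and $f$ and $g^n$ have the same weight},$$
or does the same with the roles of $f$ and $g$ exchanged. Shears take eigenframes to eigenframes, and they preserve the weights and the Jacobian.

**Lemma 2.** *Let $k\supset\mathbb C$ be a field, and let $G$ act on the polynomial algebra $k[u,v]$ by $k$-automorphisms, with $u,v$ as eigenvectors.*

(a) *A coordinate that is an eigenvector belongs to an eigenframe.*

(b) *Up to the order of its members, every eigenframe arises by finitely many shears from $(au,bv)$, for some $a,b\in k^*$.*

*Proof.* (a) Let $(F,H)$ be a frame with $F$ an eigenvector, and split $H=\sum H_\chi$ by weight. The polynomials $J(F,H_\chi)$ lie in distinct weight spaces, and their sum is a nonzero constant. So all but one of them vanish. The kernel of $J(F,\cdot)=J(F,H)\,\partial/\partial H$ is $k[F]$. Thus all but one of the $H_\chi$ lie in $k[F]$ and can be dropped from $H$.

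(b) Let $(F,H)$ be an eigenframe. If $F$ and $H^n$ share a monomial, then they have the same weight, so a shear cancels that monomial from $F$. The same holds with $F$ and $H$ exchanged. By (T1), such shears lower $\deg F+\deg H$ until both degrees are 1. Shears with $n=0$ then remove the constant terms, and Gaussian elimination ($n=1$) leads to $(au,bv)$ or $(bv,au)$. Now reverse the steps. ∎

For a valuation ring $V\supset\mathbb C$, we write $\mathfrak m$ for the maximal ideal, $k$ for the residue field, and a bar for reduction modulo $\mathfrak m$. A *content* of a nonzero polynomial $h$ over the fraction field is a coefficient $b$ of least value. Then $h/b$ has coefficients in $V$ and nonzero reduction.

**Lemma 3.** *Let $f,g\in V[x,y]$ form a frame over the fraction field of $V$.*

(a) *If $J(f,g)$ is a unit of $V$, then $V[f,g]=V[x,y]$.*

(b) *Otherwise $F(\bar f,\bar g)=0$ for some coordinate $F\in k[u,v]$. If $\bar f,\bar g$ are not both constant, then $F$ generates the ideal of all relations between them.*

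*Proof.* If $V[f,g]=V[x,y]$, then $J(f,g)$ is a unit by the chain rule. Suppose instead that, say, $x\notin V[f,g]$. Write $x$ as a polynomial in $f,g$ and divide that polynomial by a content. This gives
$$Q(f,g)=ax,\qquad Q\in V[u,v],\quad \bar Q\ne0,\quad 0\neq a\in\mathfrak m .$$
Hence $\bar Q(\bar f,\bar g)=0$, and in particular $\bar Q$ is not constant.

Over the fraction field, $Q$ is a coordinate because $ax$ is one. So the derivation $J(Q,\cdot)$ of $V[u,v]$ is locally nilpotent. Its reduction $J(\bar Q,\cdot)$ is locally nilpotent, is nonzero, and kills $\bar Q$. By (T3), $\bar Q$ is a polynomial in a coordinate $F$. Then $F(\bar f,\bar g)\in k[x,y]$ is algebraic over $k$, hence constant. Subtracting this constant from $F$, we get $F(\bar f,\bar g)=0$. It follows that $J(\bar f,\bar g)=0$, so $J(f,g)$ is not a unit.

This proves (a) and the first claim of (b). If $\bar f,\bar g$ are not both constant, the ideal of relations is a non-maximal prime of $k[u,v]$. It contains the irreducible polynomial $F$, so it equals $(F)$. ∎

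## 4. Linearization over a valuation ring

**Proposition 4.** *Suppose that $K[x,y]$ has an eigenframe, and let $V\supset R$ be a valuation ring of $K$. Then some eigenframe has coefficients in $V$ and Jacobian in $V^*$.*

*Proof.* The primes of $V$ form a finite chain, because the rank of $V$ is at most $\operatorname{trdeg}_{\mathbb C}K$. Clearing denominators gives eigenframes with coefficients in $V$. Choose one whose Jacobian lies in as few primes as possible. Suppose that this Jacobian is not a unit, and let $\mathfrak p$ be the smallest prime containing it. It suffices to prove the proposition for $V_{\mathfrak p}$: clearing denominators then gives an eigenframe with coefficients in $V$ and Jacobian outside $\mathfrak p$, contrary to our choice.

So replace $V$ by $V_{\mathfrak p}$, and put $A=V[x,y]$. Call an eigenframe *admissible* if its members lie in $A$ and its Jacobian divides a power of each element of $\mathfrak m$. The eigenframe just chosen is admissible, since $\mathfrak m$ is now the only prime containing its Jacobian.

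**Step 1: choice of $g$.** Take an admissible $(f,g)$. If $g$ has trivial weight, subtract its constant term. Then divide $g$ by a content. The frame remains admissible. Now $\bar g$ is nonzero and has either nontrivial weight or no constant term, so it is not constant.

Among all admissible eigenframes with $\bar g$ non-constant, fix one for which $\deg\bar g$ is least.

**Step 2: keeping $g$, we can arrange that $\bar f\notin k[\bar g]$.** Put $\delta=J(f,g)$. Order the monomials in $x,y$ lexicographically, and let $\mu\ne1$ be the leading monomial of $\bar g$. Let $N\subset A$ be the $V$-span of all monomials other than $1,\mu,\mu^2,\dots$

Let $g_0$ be the sum of the terms of $g$ whose monomials are at most $\mu$. Then $g-g_0\in eA$ for some $e\in\mathfrak m$. The leading term of $g_0^i$ is a unit times $\mu^i$, so repeated cancellation of leading terms gives $A=V[g_0]+N$. Hence $A=V[g]+N+eA$, and by iteration
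$$A=V[g]+N+e^nA\qquad(n\ge1).$$
By admissibility, $e^n\in\delta\mathfrak m$ for large $n$. We can therefore write
$$f=P(g)+r+s,\qquad P\in V[T],\quad r\in N,\quad s\in\delta\mathfrak mA .$$

Let $b$ be a content of $f-P(g)$, and put $f_1=(f-P(g))/b\in A$. Since $\delta=b\,J(f_1,g)$, we have $s/b\in\mathfrak mA$. So the nonzero polynomial $\bar f_1$ equals $\overline{r/b}$ and contains no monomial $\mu^i$. But every nonzero element of $k[\bar g]$ has some $\mu^i$ as its leading monomial. Thus $\bar f_1\notin k[\bar g]$.

Let $f_2$ be the weight component of $f_1$ that has the same weight as $f$. It lies in $A$, because $A$ is $G$-stable. It is obtained from $(f-P(g))/b$ by deleting some terms of $P$. So $(f_2,g)$ is an eigenframe with Jacobian $\delta/b$, and it is admissible. Moreover,
$$f_2-f_1\in K[g]\cap A=V[g],$$
where the equality holds because the powers of $\bar g$ are linearly independent over $k$. Hence $\bar f_2\notin k[\bar g]$. Replace $f$ by $f_2$.

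**Step 3: now $J(f,g)$ is a unit.** Suppose not. By Lemma 3(b), the ideal of relations between $\bar f$ and $\bar g$ is generated by a coordinate $F\in k[u,v]$. Let $G$ act on $u,v$ with the weights of $f,g$. The ideal is then $G$-stable, so $F$ is an eigenvector. By Lemma 2(a), it belongs to an eigenframe $(F,H)$.

Apply Lemma 2(b) to $(F,H)$, and lift the two scalars and the shear coefficients from $k$ to $V$. This lifts $F,H$ to eigenvectors $\tilde F,\tilde H$ that generate $V[u,v]$. The eigenframe $(\tilde F(f,g),\tilde H(f,g))$ is admissible, since its Jacobian is a unit times $J(f,g)$. Its reduction has the form $(0,h)$, where
$$k[h]=k[\bar f,\bar g]\supsetneq k[\bar g].$$
So $\bar g$ is a polynomial of degree at least 2 in $h$, and $0<\deg h<\deg\bar g$. This contradicts Step 1. ∎

## 5. Gluing

Call a frame $\psi$ of $\mathcal M[x,y]$ *regular* at $p\in X$ if its coefficients are holomorphic at $p$ and its Jacobian does not vanish there. Let $Z(\psi)$ be the set of points where $\psi$ is not regular.

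**Lemma 5.** *For any two eigenframes $\psi_0,\psi_1$ of $\mathcal M[x,y]$ there is an eigenframe $\psi$ with $Z(\psi)\subset Z(\psi_0)\cap Z(\psi_1)$.*

*Proof.* Put $X_1=Z(\psi_0)$ and $X_0=X\setminus X_1$. It suffices to find $\psi$ that, for $i=0,1$, is regular at each point of $X_i$ at which $\psi_i$ is regular.

Write $\psi_i=(f_i,g_i)$. By Lemma 2(b), we may assume that $\psi_1$ arises by shears from $(af_0,bg_0)$, with $a,b\in\mathcal M^*$. By Weierstrass' theorem, $a=a_0/a_1$ and $b=b_0/b_1$, where $a_i,b_i\in\mathcal M^*$ have neither zeros nor poles on $X_i$. Replace $\psi_i$ by $(a_if_i,b_ig_i)$, which does not affect its regularity on $X_i$. Rescaling the chain of shears by $(a_1,b_1)$ shows that $\psi_1$ now arises by shears from $\psi_0$ itself.

Multiply the coefficient of each of these shears by an indeterminate $T$, and apply them to $\psi_0$. We get a pair $\Psi(T)$ of elements of $\mathcal M[T,x,y]$ with $\Psi(0)=\psi_0$ and $\Psi(1)=\psi_1$. For each $\lambda\in\mathcal M$, the pair $\Psi(\lambda)$ is an eigenframe, and its Jacobian does not depend on $\lambda$.

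Choose $0\ne d\in\mathcal O$ such that $d\Psi$ has coefficients in $\mathcal O$. By Mittag-Leffler's theorem, some $\eta\in\mathcal M$ has the same principal parts as $1/d$ on $X_1$ and no poles on $X_0$. Put $\lambda=d\eta$. For $i=0,1$, the function $(\lambda-i)/d$ is holomorphic at each point of $X_i$. In particular $\lambda\in\mathcal O$, and therefore
$$\Psi(\lambda)-\psi_i=\Psi(\lambda)-\Psi(i)\in\frac{\lambda-i}{d}\,\mathcal O[x,y]^2 .$$
So $\psi=\Psi(\lambda)$ has the same Jacobian as $\psi_i$, and $\psi-\psi_i$ has no poles on $X_i$. ∎

## 6. Proof of the Theorem

For $p\in X$, let $V_p\subset\mathcal M$ be the valuation ring of functions holomorphic at $p$. It suffices to find a frame $\psi=(f,g)$ of $\mathcal M[x,y]$ such that $\mathbb Cf+\mathbb Cg$ is $G$-stable and $Z(\psi)=\emptyset$. Indeed, then $f,g\in\mathcal O[x,y]$, and Lemma 3(a) for $V_p$ shows that each $(f_p,g_p)$ is a polynomial automorphism. Stability says that $\psi\circ\nu(\gamma)=\rho(\gamma)\circ\psi$ for a representation $\rho\colon G\to\mathrm{GL}_2(\mathbb C)$.

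Take $(f,g)$ from Lemma 1, and put $W=\mathbb Cf+\mathbb Cg$.

**Case 1: $W$ is irreducible.** By Weierstrass' theorem, we can multiply $f$ and $g$ by a common meromorphic function so that $f,g\in\mathcal O[x,y]$ and $(f_p,g_p)\ne(0,0)$ for all $p$. Evaluation at $p$ is equivariant and nonzero on $W$, hence injective on $W$. So $f_p,g_p$ are not both constant.

Suppose that $J(f,g)$ vanishes at $p$. By Lemma 3(b) for $V_p$, a coordinate $F$ generates the ideal of relations between $f_p$ and $g_p$. This ideal is stable under the linear action of $G$ on $\mathbb C[u,v]=\operatorname{Sym}W$, so $F$ is an eigenvector. The linear part of $F$ is nonzero, since $F$ is a coordinate. It is therefore an eigenvector in $W$, contradicting irreducibility. Thus $(f,g)$ is regular everywhere.

**Case 2: $W$ is reducible.** Then $K[x,y]$ has an eigenframe. Suppose that $Z(\psi)\ne\emptyset$ for every eigenframe $\psi$ of $\mathcal M[x,y]$. By Lemma 5, any finitely many of the sets $Z(\psi)$ have a common point. So they all belong to one ultrafilter $\mathcal U$ on the set $X$. Put
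$$V=\bigl\{a\in K:\ \{p\in X: a\in V_p\}\in\mathcal U\bigr\}.$$
This is a ring containing $R$. For $a\in K^*$, at every point one of $a$ and $1/a$ is holomorphic. Since $\mathcal U$ is an ultrafilter, one of them lies in $V$. So $V$ is a valuation ring of $K$.

Proposition 4 gives an eigenframe $\psi$ such that its coefficients and $1/J(\psi)$ lie in $V$. These finitely many functions are simultaneously holomorphic at all points of some set in $\mathcal U$. That set is disjoint from $Z(\psi)\in\mathcal U$, a contradiction. Hence some eigenframe is regular everywhere. ∎
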